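\documentclass{amsproc}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ot{\otimes}
\def\vn{\varepsilon}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\OO{\mathcal O}
\def\DD{\mathcal D}
\def\GG{\mathfrak G}
\def\Tr{\operatorname{Tr}}
\def\End{\operatorname{End}}
\def\id{\operatorname{id}}
\def\gr{\operatorname{gr}}

\begin{document}

\title[Jordan blocks of Drinfeld elements]
{Hilbert Series and Jordan Blocks of Drinfeld Elements\\ of Graded Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 16T05; Secondary 17B37}
\keywords{Drinfeld element, quasi-exponent, Hilbert series, integrals, indicators, ribbon Hopf algebra.}

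\begin{abstract}
We determine the size of the largest Jordan block of the Drinfeld element for every finite-dimensional complex graded Hopf algebra with semisimple degree zero part. It is one more than the largest multiplicity of $1$ as a root of the equivariant Hilbert series of the diagram. The same method gives the indicators $\nu_n$ of every finite-dimensional pointed Hopf algebra, for $n$ congruent to $1$ modulo the exponent of its group. For pointed Hopf algebras with abelian group, the size of the block is obtained by counting PBW generators. In particular, the ribbon element of a small quantum group whose order is at least the Coxeter number has largest Jordan block of size $|\Phi^+|+1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent{\it 1.1.} Let $H$ be a finite-dimensional Hopf algebra over $\C$, and $u$ the Drinfeld element of its double $D(H)$. Etingof-Gelaki proved in \cite{EG1} that $u$ has finite order if $H$ is semisimple, and in \cite{EG2} that in general
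$$(u^e-1)^N=0\qquad\text{for some } e,N\ge1.$$
The least such $e$ is the quasi-exponent, and they computed it for all pointed Hopf algebras. This leaves the least such $N$, which is the size of the largest Jordan block of $u$ and, when $D(H)$ is ribbon, of the ribbon element. It is known in cases where the element can be written down explicitly: see \cite{EG2} for Sweedler's algebra, \cite{Ke, FGST} for quantum $\mathfrak{sl}_2$, and \cite{FGR} for symplectic fermions. We know of no earlier formula for a general class of Hopf algebras. The situation is similar for the indicators $\nu_n(H)$ of Kashina-Montgomery-Ng \cite{KMN}, whose general properties and several examples were studied by Shimizu \cite{Sh}.

The purpose of this paper is to find $N$ for all graded Hopf algebras $H=R\#K$ with $K$ semisimple. Each character $\xi$ of the Grothendieck ring of $D(K)$ gives a polynomial $P_\xi(t)=\sum_n\xi(R(n))\,t^n$, and we prove that
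$$N=1+\max_\xi\ \operatorname{ord}_{t=1}P_\xi(t).$$
Through cocycle deformations, this also covers all finite-dimensional pointed Hopf algebras with abelian group.

\medskip
\noindent{\it 1.2.} Traces of the powers of $u$ see only its semisimple part, and $u$ is diagonalizable on all Verma modules, so neither detects $N$. We therefore deform $D(H)$, twisting its commutation rule by the automorphism $t^{\deg}$. The deformed algebra is generically semisimple, while the Frobenius form given by the integrals does not depend on $t$. This form is a combination of traces on Verma modules. The main step is to compute the coefficients, whose poles at $t=1$ then give both the upper and the lower bound for $N$.

Several ingredients are borrowed. Twisted doubles are due to Virelizier \cite{V} and Panaite-Staic \cite{PS}; see also \cite{LN}. Verma modules over doubles of bosonizations were studied in \cite{HY, PV}, and our proof of their generic simplicity is the usual Casimir argument. For quantum $\mathfrak{sl}_2$, nilpotent parts were obtained as limits of generic traces in \cite{MN, CGP}. Graded traces on Nichols algebras were investigated in \cite{LL}.

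We do not determine the Jordan blocks separately on each block of $D(H)$. For a filtered Hopf algebra that is not known to be a cocycle deformation of its associated graded one, we obtain only a lower bound for $N$.

\medskip
\noindent{\it 1.3.} Section 2 introduces the deformed double and its Verma modules. In Section 3 the Frobenius form is expanded in traces. The formula for $N$ is proved in Section 4, and indicators are computed in Section 5. Section 6 evaluates the formula by means of PBW bases, and treats the ribbon elements of one- and two-parameter small quantum groups as well as the Fomin-Kirillov algebras.

\section{A deformation of the double and its Verma modules}

\noindent{\it 2.1.} We write $\Delta(h)=h_1\ot h_2$. For $f\in H^*$ and $a,b\in H$, let $f^{a,b}$ be the functional $x\mapsto f(axb)$. Let $\{b_i\}$, $\{b^i\}$ be dual bases of $H$ and $H^*$. Our conventions for $D(H)$ are those of \cite[Ch.~IX]{Ka}. Thus multiplication $H\ot H^*\to D(H)$ is bijective,
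\begin{equation}\label{double}
fh=h_2\,f^{\,h_3,\,S^{-1}(h_1)},
\end{equation}
the coproduct on $H^*\subset D(H)$ is $f\mapsto f_2\ot f_1$, and the $R$-matrix is $\mathcal R=\sum b_i\ot b^i$. The Drinfeld element $u=\sum S(b^i)b_i$ has inverse $\sum b^iS^2(b_i)$. Since $(S\ot S)\mathcal R=\mathcal R$, we get
\begin{equation}\label{vu}
S(u)^{-1}=\sum_i S^2(b_i)\,b^i .
\end{equation}

From now on, unless stated otherwise, $H=\bigoplus_{n\ge0}H(n)$ {\it is a finite-dimensional graded Hopf algebra over $\C$, and $K=H(0)$ is semisimple.} We take the $b_i$ homogeneous. Recall that $S$ has finite order, that $S^2=\id$ on $K$, and that $D(K)$ is semisimple (see \cite{R2}). The Drinfeld element of $D(K)$ is central, and its order is the exponent $\exp(K)$, which is finite and equal to $\exp(K^{op})$ \cite{EG1}. Hence the element $v_K\in D(K)$ given by \eqref{vu} acts on each simple $D(K)$-module $X$ by a scalar $\theta_X$ with $\theta_X^{\exp(K)}=1$.

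Let $\pi:H\to K$ be the projection, and identify $K^*$ with the functionals on $H$ that factor through $\pi$. The {\it diagram} of $H$ is
$$R=\{h\in H\mid h_1\ot\pi(h_2)=h\ot1\}=\bigoplus_n R(n).$$
We have $R(0)=\C$ and $\Delta(R)\subseteq H\ot R$, and multiplication $R\ot K\to H$ is bijective. Each $R(n)$ is a $D(K)$-module via
\begin{equation}\label{Raction}
k\cdot r=k_1rS(k_2),\qquad f\cdot r=f\bigl(S^{-1}\pi(r_1)\bigr)\,r_2\qquad(k\in K,\ f\in K^*).
\end{equation}

\medskip
\noindent{\it 2.2.} Let $\GG\subseteq D(K)^*$ be the span of the characters $\chi_X$ of the simple $D(K)$-modules. It is a subalgebra, isomorphic to the complexified Grothendieck ring, so it is commutative and semisimple. Let $\Xi$ be the set of algebra homomorphisms $\GG\to\C$.

Fix a power $\eta$ of $S^2$. We shall need $\eta=\id$ and $\eta=S^{-2}$. The map $\eta$ has finite order and commutes with the action \eqref{Raction}. Therefore $y\mapsto\Tr(y\eta\,|\,R(n))$ belongs to $\GG$.

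\begin{defi}
The {\it equivariant Hilbert series} $P^\eta(t)\in\GG[t]$ is given by
$$P^\eta(t)(y)=\sum_n t^n\,\Tr\bigl(y\eta\,|\,R(n)\bigr),\qquad y\in D(K).$$
For $\xi\in\Xi$, put $P^\eta_\xi(t)=\xi(P^\eta(t))\in1+t\,\C[t]$. Let $\kappa_\xi$ be the multiplicity of $1$ as a root of $P^\eta_\xi$, and $\kappa^\eta=\max_\xi\kappa_\xi$. When $\eta=\id$, we write $P_\xi$ and $\kappa(H)$.
\end{defi}

We also fix an integer $e\ge1$ such that
\begin{equation}\label{e}
\exp(K)\mid e,\qquad (S^2\eta)^e=\id .
\end{equation}

\noindent{\it 2.3.} Let $\OO\subset\C(t)$ be the ring of rational functions regular at $t=1$. Define Hopf automorphisms $\varphi$ and $\psi$ of $H\ot\OO$ by
$$\varphi(h)=t^n\eta(h),\qquad\psi(h)=t^nS^2\eta(h)\qquad(h\in H(n)).$$

\begin{defi}
Let $\DD$ be the $\OO$-algebra with underlying module $H\ot H^*\ot\OO$, containing $H$ and $H^*$ as subalgebras, with $hf=h\ot f$ and
\begin{equation}\label{twisted}
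fh=h_2\,f^{\,\varphi(h_3),\,S^{-1}(h_1)}.
\end{equation}
Put $\overline\DD=\DD/(t-1)\DD$ and $v=\sum_iS^2(b_i)\,b^i\in\DD$.
\end{defi}

The identities $(f^{a,b})^{a',b'}=f^{aa',b'b}$ and $(ff')^{a,b}=f^{a_1,b_1}f'^{\,a_2,b_2}$ show that \eqref{twisted} is compatible with products in $h$ and in $f$. So $\DD$ is associative (cf.~\cite{V, PS}). If $\eta=\id$, then $\overline\DD=D(H)$ and the image of $v$ is $S(u)^{-1}$, by \eqref{double} and \eqref{vu}.

\begin{lemm}\label{powers}
The following relations hold in $\DD$:

$(1)$\quad $vh=\psi(h)v$ for $h\in H$;

$(2)$\quad $v^n=\sum_iS^2\bigl(T_n(b_i)\bigr)b^i$, where $T_n(h)=\psi^{n-1}(h_n)\cdots\psi(h_2)h_1$ for $n\ge1$, and $T_0(h)=\vn(h)1$.
\end{lemm}

\begin{proof}
(1): Since $\sum b_i\ot(b^i)^{a,b}=\sum ab_ib\ot b^i$, relation \eqref{twisted} gives
$$vh=\sum_iS^2\bigl(\varphi(h_3)\,b_i\,S^{-1}(h_1)\bigr)h_2\,b^i=\sum_i\psi(h_3)S^2(b_i)S(h_1)h_2\,b^i=\psi(h)v.$$

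(2): By (1) and induction, $v^{n+1}=\sum_{i,j}S^2\bigl(\psi T_n(b_j)\,b_i\bigr)b^ib^j$. This is the required expression, because $T_{n+1}(h)=\psi T_n(h_2)\,h_1$.
\end{proof}

\noindent{\it 2.4.} The algebra $\DD$ is $\Z$-graded, with $H(n)$ in degree $n$ and $H(n)^*$ in degree $-n$. The subalgebra $\mathcal B=KH^*\ot\OO$ lies in degrees $\le0$, and its degree zero part is $D(K)\ot\OO$. For a simple $D(K)$-module $X$, let the negative part of $\mathcal B$ act on $X\ot\OO$ by zero, and define the graded {\it Verma module}
$$M_X=\DD\ot_{\mathcal B}(X\ot\OO)=(H\ot_KX)\ot\OO=R\ot X\ot\OO .$$

\begin{lemm}\label{verma}
$(1)$ The degree $n$ part of $M_X$ is the $D(K)$-module $R(n)\ot X\ot\OO$.

$(2)$ The element $v$ acts on $M_X$ as $\theta_X\,\psi\ot\id$. In particular, $v^e$ acts on the degree $n$ part as the scalar $t^{en}$.
\end{lemm}

\begin{proof}
(1): For $k\in K$, we have $k(r\ot x)=k_1rS(k_2)\ot k_3x$. For $f\in K^*$, use \eqref{twisted}, $\pi\varphi=\pi$ and $r_1\ot r_2\ot\pi(r_3)=r_1\ot r_2\ot1$ to get
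$$f(r\ot x)=r_2\ot f^{\,1,\,S^{-1}\pi(r_1)}x=f_2\cdot r\ot f_1x.$$

(2): We have $v(1\ot x)=1\ot v_Kx=\theta_X(1\ot x)$. Now apply Lemma \ref{powers} (1) and \eqref{e}.
\end{proof}

\begin{prop}\label{generic}
The action on the Verma modules is an isomorphism
$$\DD\ot_\OO\C(t)\ \cong\ \prod_X\End\bigl(M_X\ot_\OO\C(t)\bigr),$$
where $X$ runs over the simple $D(K)$-modules.
\end{prop}

\begin{proof}
Extend scalars to an algebraic closure of $\C(t)$. Let $U\ne0$ be a submodule of $M_X$. It is stable under $v^e$, so it is graded by Lemma \ref{verma} (2). Let $U(n)$ be its lowest nonzero component. Elements of negative degree annihilate $U(n)$, so $v$ acts on it as $v_K$. Since $v_K^e=1$, we get $t^{en}=1$, that is, $n=0$. Hence $U$ contains $X$, and $U=M_X$.

Thus the Verma modules are simple. They are pairwise non-isomorphic, because the $D(K)$-module $X$ is the fixed space of $v^e$ in $M_X$. By the density theorem the map is surjective. Both sides have dimension $(\dim R)^2(\dim K)^2$.
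\end{proof}

\section{Integrals and a trace formula}

\noindent{\it 3.1.} Let $\Lambda\in H$ be a left integral and $\lambda\in H^*$ a right integral, with $\lambda(\Lambda)=1$. Let $\alpha\in H^*$ and $g\in H$ be the distinguished group-like elements, so that
$$h\Lambda=\vn(h)\Lambda,\quad\Lambda h=\alpha(h)\Lambda,\quad\lambda(h_1)h_2=\lambda(h)1,\quad h_1\lambda(h_2)=\lambda(h)g.$$
We use two formulas of Radford \cite[Theorem 3]{R1}:
\begin{gather}
\lambda(ab)=\alpha(b_1)\,\lambda\bigl(S^2(b_2)a\bigr),\label{rad1}\\
\Lambda_2\ot\Lambda_1=\Lambda_1\ot S^2(\Lambda_2)g.\label{rad2}
\end{gather}
We also have
\begin{equation}\label{rad3}
\lambda(a\Lambda_1)\Lambda_2=S^{-1}(a_3)\,\lambda(a_1\Lambda_1)\,a_2\Lambda_2=S^{-1}(a_2)\lambda(a_1\Lambda)=S^{-1}(a).
\end{equation}
As $S^2$ is a Hopf automorphism, $\lambda\circ S^2=c\lambda$ for some $c\in\C^\times$.

Define an $\OO$-linear form $\tau$ on $\DD$ by
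$$\tau(hf)=\lambda(h)f(\Lambda).$$
The maps $h\mapsto S^2(h)$ and $f\mapsto f\circ S^{-2}$ preserve \eqref{twisted}, so they define an automorphism $\omega$ of $\DD$. It preserves the grading and $\mathcal B$, and fixes $D(K)$. Hence the operator $\sigma=S^2\ot\id$ on $M_X$ satisfies $\sigma y=\omega(y)\sigma$ for all $y\in\DD$.

\begin{lemm}\label{frob}
$(1)$ $\tau(xy)=\tau(\omega(y)x)$ for all $x,y\in\DD$.

$(2)$ If $z\in\overline\DD$ and $\tau(\overline\DD z)=0$, then $z=0$.
\end{lemm}

\begin{proof}
(1): It suffices to take $x=af$ with $a\in H$, $f\in H^*$, and $y$ in $H$ or in $H^*$. For $h\in H$, relations \eqref{twisted} and \eqref{rad1} give
\begin{align*}
\tau(afh)&=\lambda(ah_2)\,f\bigl(\varphi(h_3)\Lambda S^{-1}(h_1)\bigr)=\alpha^{-1}(h_1)\,\lambda(ah_2)\,f(\Lambda)\\
&=\lambda\bigl(S^2(h)a\bigr)f(\Lambda)=\tau\bigl(\omega(h)af\bigr).
\end{align*}
For $f'\in H^*$, use $\lambda(a_2)\,a_1\ot a_3=\lambda(a)\,g\ot1$ and then \eqref{rad2}:
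\begin{align*}
\tau(f'af)&=\lambda(a)\,f'(\Lambda_1g^{-1})f(\Lambda_2)=\lambda(a)\,f(\Lambda_1)\,f'\bigl(S^2(\Lambda_2)\bigr)\\
&=\tau\bigl(af\,\omega^{-1}(f')\bigr).
\end{align*}

(2): Write $z=\sum_ja_jf_j$. By (1), for all $h\in H$ and $f\in H^*$,
$$0=\tau\bigl(\omega(f)hz\bigr)=\tau(hzf)=\sum_j\lambda(ha_j)\,(f_jf)(\Lambda).$$
The forms $(h,a)\mapsto\lambda(ha)$ on $H$ and $(f',f)\mapsto(f'f)(\Lambda)$ on $H^*$ are nondegenerate. So $z=0$.
\end{proof}

\noindent{\it 3.2.} For $n\ge0$, let $\tau_n\in D(K)^*\ot\OO$ be the functional $y\mapsto\tau(yv^n)$ on $D(K)$. The first of these does not depend on $t$.

\begin{lemm}\label{gamma}
We have $\tau_1(kf)=c\,f(S^{-1}(k))$ for $k\in K$ and $f\in K^*$. In particular, $\tau_1$ is an invertible element of the algebra $D(K)^*$.
\end{lemm}

\begin{proof}
By Lemma \ref{verma}, $v$ commutes with $D(K)$ on every $M_X$. By Proposition \ref{generic}, it commutes with $D(K)$ in $\DD$. Since $S^2(k)=k$, formula \eqref{rad3} yields
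$$\tau(kfv)=\tau(kvf)=\lambda\bigl(kS^2(\Lambda_1)\bigr)f(\Lambda_2)=c\,\lambda(k\Lambda_1)f(\Lambda_2)=c\,f\bigl(S^{-1}(k)\bigr).$$
The functional $kf\mapsto c^{-1}f(k)$ is inverse to $\tau_1$, because
$$f_2\bigl(S^{-1}(k_1)\bigr)f_1(k_2)=f\bigl(k_2S^{-1}(k_1)\bigr)=\vn(k)f(1).\qedhere$$
\end{proof}

\begin{theorem}\label{trace}
There are rational functions $a_X\in\C(t)$ such that
\begin{equation}\label{planch}
\tau(x)=\sum_Xa_X\,\Tr\bigl(x\sigma^{-1}\,|\,M_X\bigr)\qquad(x\in\DD).
\end{equation}
Moreover, $\tau_1$ is a unit of $\GG$, and the following identities hold in $\GG\ot\C(t)$:
\begin{gather}
\sum_Xa_X\theta_X\,\chi_X=\tau_1\,P^\eta(t)^{-1},\label{coeff}\\
\tau_n=\tau_1\,P^\eta(t^n)\,P^\eta(t)^{-1}\qquad(n\equiv1\bmod e).\label{ratio}
\end{gather}
In particular, the largest order of a pole of the $a_X$ at $t=1$ is $\kappa^\eta$.
\end{theorem}

\begin{proof}
By Proposition \ref{generic}, $\tau(x)=\sum_X\Tr(xw_X\,|\,M_X)$ for unique operators $w_X$ on $M_X\ot_\OO\C(t)$. Lemma \ref{frob} (1) says that $yw_X=w_X\omega(y)=w_X\sigma y\sigma^{-1}$ for all $y\in\DD$. Hence $w_X\sigma$ is a scalar $a_X$, which proves \eqref{planch}.

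Let $n\equiv1\bmod e$. By Lemma \ref{verma} (2) and \eqref{e}, the operator $v^n\sigma^{-1}$ acts on the degree $j$ part of $M_X$ as $\theta_X\,t^{nj}\,\eta\ot\id$. Substitute $x=yv^n$ in \eqref{planch}, with $y\in D(K)$. By Lemma \ref{verma} (1), we obtain
\begin{equation}\label{step}
\tau_n=P^\eta(t^n)\sum_Xa_X\theta_X\,\chi_X .
\end{equation}
For $n=1$, this shows that $\tau_1$ lies in $\GG\ot\C(t)$, and so in $\GG$. It is invertible in $D(K)^*$ by Lemma \ref{gamma}, hence also in the finite-dimensional subalgebra $\GG$. Each $P^\eta_\xi$ is nonzero, so $P^\eta(t)$ is invertible in $\GG\ot\C(t)$. Now \eqref{coeff} and \eqref{ratio} follow from \eqref{step}.

The order of the pole of an element of $\GG\ot\C(t)$ can be read in any basis of $\GG$. In the basis $\{\chi_X\}$, the coordinates of \eqref{coeff} are $a_X\theta_X$. In the basis of primitive idempotents, they are $\xi(\tau_1)/P^\eta_\xi(t)$, with $\xi(\tau_1)\ne0$. This gives the last assertion.
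\end{proof}

\section{Jordan blocks of the Drinfeld element}

\noindent{\it 4.1.} We now specialize to $t=1$.

\begin{theorem}\label{index}
Put $\kappa=\kappa^\eta$. In $\overline\DD$, we have
$$(v^e-1)^{\kappa+1}=0,\qquad(v^e-1)^{\kappa}\ne0.$$
\end{theorem}

\begin{proof}
(I) Let $z=(v^e-1)^{\kappa+1}\in\DD$. By Lemma \ref{verma} (2), $z$ maps each $M_X$ into $(t-1)^{\kappa+1}M_X$. By Theorem \ref{trace}, $(t-1)^\kappa a_X\in\OO$ for all $X$. So \eqref{planch} gives $\tau(xz)\in(t-1)\OO$ for all $x\in\DD$. By Lemma \ref{frob} (2), the image of $z$ in $\overline\DD$ is zero.

\smallskip
(II) We may assume $\kappa\ge1$. Suppose that $(v^e-1)^\kappa=0$ in $\overline\DD$. Then
$$v^{1+em}=\sum_{j<\kappa}\binom mj\,v\,(v^e-1)^j\qquad(m\ge0)$$
in $\overline\DD$. So the value of $\tau_{1+em}$ at $t=1$ is a polynomial in $m$ of degree less than $\kappa$. On the other hand, choose $\xi$ with $\kappa_\xi=\kappa$. By \eqref{ratio},
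$$\xi(\tau_{1+em})\big|_{t=1}=\xi(\tau_1)\lim_{t\to1}\frac{P^\eta_\xi(t^{1+em})}{P^\eta_\xi(t)}=\xi(\tau_1)\,(1+em)^{\kappa}.$$
This has degree $\kappa$, since $\xi(\tau_1)\ne0$. We have reached a contradiction.
\end{proof}

For any finite-dimensional Hopf algebra $A$ over $\C$, let $N(A)$ be the largest size of a Jordan block of the Drinfeld element on a finite-dimensional $D(A)$-module. Equivalently, $N(A)$ is the largest multiplicity of a root of its minimal polynomial.

\begin{theorem}\label{main}
Let $H$ be a finite-dimensional graded Hopf algebra over $\C$ with $H(0)$ semisimple. Then
$$N(H)=1+\kappa(H)=1+\max_{\xi\in\Xi}\ \operatorname{ord}_{t=1}\sum_n\xi\bigl(\chi_{R(n)}\bigr)\,t^n .$$
\end{theorem}

\begin{proof}
Take $\eta=\id$, so that $\overline\DD=D(H)$ and $v=S(u)^{-1}$. By Theorem \ref{index}, $u^e-1$ is nilpotent of index exactly $\kappa(H)+1$. In characteristic zero, an invertible operator and its $e$th power have Jordan blocks of the same sizes.
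\end{proof}

\noindent{\it 4.2.} Let $A$ be a finite-dimensional quasitriangular Hopf algebra with Drinfeld element $u$. The element $uS(u)^{-1}$ is group-like \cite{D}, so it has finite order and commutes with $u$. Hence $u^2$ and $uS(u)$ have a common positive power. A ribbon element, if there is one, is a square root of $uS(u)$. Consequently {\it $u$, $uS(u)$ and any ribbon element have the same largest Jordan block size.}

\begin{coro}\label{filtered}
Let $A$ be a finite-dimensional Hopf algebra over $\C$ whose coradical is a Hopf subalgebra, or whose Jacobson radical is a Hopf ideal. Let $\gr A$ be the corresponding graded Hopf algebra. Then $N(A)\ge1+\kappa(\gr A)$. Equality holds if $A$ is a cocycle deformation of $\gr A$.
\end{coro}

\begin{proof}
In both cases the degree zero part of $\gr A$ is semisimple. Lemma \ref{powers}, with $\psi=S^2$, holds in the double of any finite-dimensional Hopf algebra. So a polynomial $\sum p_nx^n$ annihilates $S(u)^{-1}$ if and only if $\sum p_nT_n=0$. The maps $T_n$ preserve the filtration of $A$ and induce the maps $T_n$ of $\gr A$. Hence the minimal polynomial for $\gr A$ divides the one for $A$, and Theorem \ref{main} gives the inequality.

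A cocycle deformation induces a tensor equivalence of the categories of comodules, and so a braided equivalence of the categories of modules over the doubles. The action of $uS(u)$ is a natural automorphism built from the braiding and the duality morphisms, so it is preserved by this equivalence. Thus $N(A)=N(\gr A)$ in this case.
\end{proof}

\section{Indicators}

\noindent{\it 5.1.} For a finite-dimensional Hopf algebra $A$, put $h^{[n]}=h_1\cdots h_n$. The $n$th {\it indicator} $\nu_n(A)$ is the trace of the map $h\mapsto S(h^{[n-1]})$. By \cite[Corollary 2.6]{KMN},
\begin{equation}\label{kmn}
\nu_n(A)=\lambda\bigl(\Lambda^{[n]}\bigr)
\end{equation}
whenever $\Lambda\in A$ and $\lambda\in A^*$ are both right integrals and $\lambda(\Lambda)=1$. For graded $H$, let $\kappa_0(H)$ be the multiplicity of $1$ as a root of the polynomial
$$p(t)=\sum_n\Tr\bigl(S^2\,|\,H(n)\bigr)\,t^n .$$
The Larson-Radford criterion says that $p(1)=0$ exactly when $H$ is not semisimple. The order of this zero is detected by the indicators.

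\begin{theorem}\label{ind}
Let $A$ be as in Corollary {\rm\ref{filtered}}, for instance any finite-dimensional pointed Hopf algebra over $\C$. Put $H=\gr A$ and $K=H(0)$. Then
$$\nu_n(A)=n^{\kappa_0(H)}\qquad\text{for all } n\ge1 \text{ with } n\equiv1\bmod\exp(K).$$
\end{theorem}

\begin{proof}
The map $h\mapsto S(h^{[n-1]})$ preserves the filtration, so $\nu_n(A)=\nu_n(H)$, as observed in \cite{Sh}.

Apply Sections 2 and 3 to $H^{op}$, whose antipode is $S^{-1}$, with $\eta=S^2$. Then $\psi=\id$ at $t=1$, and $e=\exp(K)$ satisfies \eqref{e}. At $t=1$, the map $T_n$ of $H^{op}$ is $h\mapsto h^{[n]}$, the power being taken in $H$. A left integral of $H^{op}$ is a right integral of $H$. So Lemma \ref{powers} (2) and \eqref{kmn} give
$$\tau(v^n)\big|_{t=1}=c\,\nu_n(H),\qquad\tau(v)=c.$$
Evaluation at the unit of $D(K^{op})$ is an algebra homomorphism $\GG\to\C$. It sends $\tau_n$ to $\tau(v^n)$, and $P^\eta(t)$ to $p(t)/\dim K$. By \eqref{ratio},
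$$\nu_n(H)=\lim_{t\to1}\frac{p(t^n)}{p(t)}=n^{\kappa_0(H)}.\qedhere$$
\end{proof}

\noindent{\it Remark:} The indicators are gauge invariants \cite{KMN}. So Theorem \ref{ind} shows that $\kappa_0(\gr A)$ is a gauge invariant within this class of Hopf algebras. We do not know whether $\kappa_0(H)=\kappa(H)$ always holds.

\section{PBW bases and ribbon elements}

\noindent{\it 6.1.} Let $K=\C G$ for a finite group $G$. A $D(K)$-module is a $G$-graded $G$-module $Y=\bigoplus_xY_x$. By \cite{W}, the elements of $\Xi$ are the maps
\begin{equation}\label{groupchar}
\xi_{a,\rho}(\chi_Y)=\frac1{\rho(1)}\sum_{x\in C_G(a)}\rho(x)\Tr(a\,|\,Y_x),
\end{equation}
where $a\in G$ and $\rho$ is an irreducible character of the centralizer $C_G(a)$.

Suppose that $G$ is abelian. Suppose also that $R$ has a basis of ordered monomials $\prod_\beta x_\beta^{m_\beta}$ with $0\le m_\beta<N_\beta$, where $x_\beta\in R(d_\beta)$ has $G$-degree $g_\beta$ and $G$-weight $\chi_\beta$. We call this a {\it homogeneous PBW basis}. For $a\in G$ and $\rho\in\widehat G$, put $c_\beta=\chi_\beta(a)\rho(g_\beta)$. Then
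$$P_{\xi_{a,\rho}}(t)=\prod_\beta\ \sum_{m=0}^{N_\beta-1}\bigl(c_\beta t^{d_\beta}\bigr)^m .$$
The factor indexed by $\beta$ has a simple zero at $t=1$ if $c_\beta\ne1=c_\beta^{N_\beta}$, and does not vanish there otherwise. Hence
\begin{equation}\label{count}
\kappa(H)=\max_{a\in G,\ \rho\in\widehat G}\ \#\bigl\{\beta\ \big|\ \chi_\beta(a)\rho(g_\beta)\ne1,\ \ \bigl(\chi_\beta(a)\rho(g_\beta)\bigr)^{N_\beta}=1\bigr\}.
\end{equation}

\begin{theorem}
Let $A$ be a finite-dimensional pointed Hopf algebra over $\C$ with abelian group of group-like elements. Then the diagram of $\gr A$ has a homogeneous PBW basis, and $N(A)-1$ equals the right-hand side of \eqref{count}.
\end{theorem}

\begin{proof}
By Angiono \cite{A}, the diagram is a Nichols algebra of diagonal type. By Kharchenko \cite{Kh}, it has a homogeneous PBW basis indexed by Lyndon words. By Angiono-Garc\'ia Iglesias \cite{AG}, $A$ is a cocycle deformation of $\gr A$. Apply Corollary \ref{filtered} and \eqref{count}.
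\end{proof}

\noindent{\it 6.2.} Let $\Phi$ be an irreducible root system with simple roots $\alpha_i$, root lattice $Q$ and Coxeter number $\mathsf h$. Let $\mu_\ell$ be the group of $\ell$th roots of unity.

\begin{lemm}\label{cartan}
Let $G\cong Q/\ell Q$. Suppose that $R$ has a homogeneous PBW basis indexed by $\Phi^+$, in which all $N_\beta$ equal $\ell$, the element $g_\beta$ is the class of $\beta$, and $\beta\mapsto\chi_\beta$ extends to a homomorphism $Q\to\widehat G$. Then
$$\kappa(H)=\max_{c\in\operatorname{Hom}(Q,\mu_\ell)}\#\{\beta\in\Phi^+\mid c(\beta)\ne1\}.$$
If $\ell\ge\mathsf h$, then $\kappa(H)=|\Phi^+|$.
\end{lemm}

\begin{proof}
Each map $\beta\mapsto c_\beta$ comes from a homomorphism $Q\to\mu_\ell$, and every such homomorphism occurs already for $a=1$. So the first formula is \eqref{count}. The heights of positive roots lie between $1$ and $\mathsf h-1$. If $\ell\ge\mathsf h$, send every $\alpha_i$ to the same primitive $\ell$th root of unity; then $c(\beta)\ne1$ for all $\beta\in\Phi^+$.
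\end{proof}

\begin{theorem}
Let $\mathfrak g$ be a simple Lie algebra, and $q$ a root of unity of odd order $\ell\ge\mathsf h$. Assume that $\ell$ is prime to the determinant of the Cartan matrix, and to $3$ in type $G_2$. Then the largest Jordan block of the ribbon element of $u_q(\mathfrak g)$ has size $|\Phi^+|+1$.
\end{theorem}

\begin{proof}
Let $H$ be the Borel subalgebra generated by the $E_i$ and $K_i$, with $\deg E_i=1$. Lusztig's PBW basis \cite{Lu} satisfies the hypotheses of Lemma \ref{cartan}, after replacing the $K_i$ by their inverses as generators of $G$ if necessary. So $N(H)=|\Phi^+|+1$.

Under our assumptions, $D(H)$ has the usual generators $E_i,F_i,K_i,K_i'$, with $[E_i,F_i]$ proportional to $K_i-K_i'^{-1}$. The elements $z_i=K_iK_i'^{-1}$ are central group-like elements, and $u_q(\mathfrak g)$ is the quasitriangular quotient by the relations $z_i=1$. Decompose $D(H)$ as a product of algebras according to the values of the $z_i$. One factor is $u_q(\mathfrak g)$.

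For any $c_i\in\mu_\ell$, there is an algebra map $\zeta:D(H)\to\C$ with $\zeta(E_i)=\zeta(F_i)=0$, $\zeta(K_i)=c_i$ and $\zeta(K_i')=c_i^{-1}$. The automorphism $(\zeta\ot\id)\Delta$ multiplies $z_i$ by $c_i^2$. As $\ell$ is odd, these automorphisms permute the factors transitively. Since $\Delta(u)=(\mathcal R_{21}\mathcal R)^{-1}(u\ot u)$, each of them multiplies $u$ by a root of unity and by a group-like element, which commutes with $u$. So they all fix some positive power of $u$. Hence $u$ has the same largest Jordan block size on every factor. The result follows from 4.2.
\end{proof}

\noindent{\it 6.3.} The two-parameter case is more direct, since the restricted quantum group is itself a double. Let $\theta$ be a primitive $\ell$th root of unity with $\ell\ge5$ odd. Let $r=\theta^y$ and $s=\theta^z$, with $rs^{-1}$ of order $\ell$, and let $n\ge2$. Hu-Wang \cite{HW} showed that the Borel subalgebra $\mathfrak b$ of $\mathfrak u_{r,s}(\mathfrak{so}_{2n+1})$ has group $(\Z/\ell\Z)^n$ and a PBW basis in $n^2$ root vectors with exponents less than $\ell$. They also showed that if $2^{n-1}(y^n+(-1)^nz^n)$ is prime to $\ell$, then $\mathfrak u_{r,s}(\mathfrak{so}_{2n+1})\cong D(\mathfrak b)$, and that this double is ribbon. Here $\mathsf h=2n$. So Lemma \ref{cartan}, Theorem \ref{main} and 4.2 give

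\begin{coro}
Under these assumptions, if $\ell>2n$, then the largest Jordan block of a ribbon element of $\mathfrak u_{r,s}(\mathfrak{so}_{2n+1})$ has size $n^2+1$.\hfill\qed
\end{coro}

\noindent{\it 6.4.} Finally, we consider non-abelian groups. For $m=3,4,5$, let $R$ be the Fomin-Kirillov algebra \cite{FK}, and $H_m=R\#\C S_m$. Put $(j)=1+t+\cdots+t^{j-1}$. The Hilbert series $h_m(t)$ of $R$ are
$$(2)^2(3),\qquad(2)^2(3)^2(4)^2,\qquad(4)^4(5)^2(6)^4.$$
They vanish at $t=-1$ to orders $2$, $4$ and $8$, respectively.

\begin{prop}
$(1)$ $N(H_3)=3$, $N(H_4)\ge5$ and $N(H_5)\ge9$.

$(2)$ Let $A$ be a pointed Hopf algebra with $\gr A\cong H_m$, and let $n\equiv1$ modulo the exponent of $S_m$. Then $\nu_n(A)$ is $n^2$, $n^4$ or $n^8$ for $m=3$, $4$ or $5$, respectively.
\end{prop}

\begin{proof}
The generators of $R$ have transpositions as their degrees, and $S^2$ acts on them by $-1$. So $p(t)=m!\,h_m(-t)$, and (2) follows from Theorem \ref{ind}. Likewise $\xi_{1,\mathrm{sgn}}$ gives the polynomial $h_m(-t)$, which proves the lower bounds in (1).

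Let $m=3$. By \cite{PV}, $R(0)$ and $R(4)$ are trivial and $R(3)\cong R(1)$. The module $R(1)$ is supported on the transpositions, whose centralizers act by the sign. The module $R(2)$ is supported on the $3$-cycles, whose centralizers act by the sum of the two nontrivial characters. By \eqref{groupchar}, the values of the eight elements of $\Xi$ on the pair $(R(1),R(2))$ are
$$(3,4),\ (-3,4),\ (0,-2),\ (-1,0),\ (1,0),\ (0,-2),\ (0,1),\ (0,1).$$
Among the resulting polynomials, those vanishing at $t=1$ are
$$(1-t)^2(1-t+t^2),\qquad(1-t^2)^2,\qquad(1-t)(1-t^3).$$
Hence $\kappa(H_3)=2$, and Theorem \ref{main} gives $N(H_3)=3$.
\end{proof}

\end{document}
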